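\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{property}[lemma]{}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\F}{\mathcal{F}}\newcommand{\E}{\mathcal{E}}\newcommand{\C}{\mathcal{C}}
\renewcommand{\L}{\mathcal{L}}\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}\newcommand{\M}{\mathcal{M}}\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}\newcommand{\Y}{\mathcal{Y}}\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}\newcommand{\D}{\mathbf{D}}\newcommand{\W}{\mathbf{W}}
\newcommand{\fS}{\mathfrak{S}}\newcommand{\subn}{\unlhd\!\unlhd\;}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Syl}{\operatorname{Syl}}

\title{The subnormal dictionary for non-regular localities}
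\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chermak and Henke matched the partial normal subgroups of a proper locality with the normal subsystems of its fusion system $\F$. They showed that a partial normal subgroup generates the matching subsystem if the object set contains $F^*(\F)^{cr}$, and they treated subnormal subsystems if the locality is regular. We prove both statements under one weaker hypothesis, which holds in particular for subcentric localities. We also give a condition on the components of $\F$ under which this hypothesis holds for every proper locality over $\F$. At the prime $2$, the condition covers all known components except those of type $D_4$.
\end{abstract}

\maketitle

\section{Introduction}

A saturated fusion system can be studied directly or through an associated locality. The second approach is closer to group theory, but it involves the choice of a set of objects. Our purpose is to show that, in wide generality, the subnormal structure of the locality does not depend on that choice and agrees with the subnormal structure of the fusion system.

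Let $\F$ be a saturated fusion system over a finite $p$-group $S$. A locality $(\L,\Delta,S)$ over $\F$ is \emph{proper} if $\F^{cr}\subseteq\Delta$ and the groups $N_\L(P)$, $P\in\Delta$, have characteristic $p$. It is \emph{subcentric} if $\Delta$ is the largest possible set $\F^s$, and \emph{regular} if $\Delta$ is the set $\delta(\F)$ of overgroups of the members of $F^*(\F)^s$.

For every proper locality, Chermak and Henke \cite[Theorem~A]{CH} constructed a poset isomorphism $\Psi$ from the partial normal subgroups of $\L$ to the normal subsystems of $\F$. It sends $\N$ to the smallest normal subsystem containing $\F_{S\cap\N}(\N)$. Two parts of their theory carry further restrictions. The equality $\Psi(\N)=\F_{S\cap\N}(\N)$ is proved when $F^*(\F)^{cr}\subseteq\Delta$. The extension to subnormal subsystems \cite[Theorem~F]{CH} is proved only for regular localities. Outside that case a partial normal subgroup need not be a proper locality, so their theorem cannot be iterated. This is a real inconvenience, as normalizers of $p$-subgroups are handled in subcentric localities rather than in regular ones (see the introduction of \cite{HeR}). We know of no later work that removes either restriction.

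Write $\fS(\L)$ and $\fS(\F)$ for the sets of partial subnormal subgroups of $\L$ and of subnormal subsystems of $\F$. Let $E(\F)S$ be the product of the layer with $S$.

\begin{Th}\label{main}
Let $(\L,\Delta,S)$ be a proper locality over $\F$ such that
\begin{equation}\tag{$\dagger$}
(E(\F)S)^{cr}\subseteq\Delta .
\end{equation}
Then the following hold.
\begin{itemize}
\item[(a)] The map $\X\mapsto\F_{S\cap\X}(\X)$ is an isomorphism of posets from $(\fS(\L),\subseteq)$ to $(\fS(\F),\subn)$.
\item[(b)] For $\X_1,\X_2\in\fS(\L)$, we have $\X_1\unlhd\X_2$ if and only if $\F_{S\cap\X_1}(\X_1)\unlhd\F_{S\cap\X_2}(\X_2)$.
\item[(c)] $\Psi(\N)=\F_{S\cap\N}(\N)$ for every $\N\unlhd\L$.
\end{itemize}
\end{Th}

Every member of $(E(\F)S)^{cr}$ contains a member of $F^*(\F)^{cr}$. So $(\dagger)$ follows from the hypothesis in \cite[Theorem~A(b)]{CH}, and it holds whenever $\Delta$ contains $\delta(\F)$ or $\F^q$. It is strictly weaker. For the $2$-fusion system of $\Sigma_6$ we have $\F=E(\F)S$, so $(\dagger)$ always holds, whereas no member of $F^*(\F)^{cr}$ is $\F$-centric. In fact $(\dagger)$ is usually automatic.

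\begin{Th}\label{auto}
Let $E(\F)$ be a fusion system over $T$, and let $A$ be the subgroup of $\Aut_\F(T)$ leaving every component invariant. Suppose that the permutation group induced by $A$ on the $E(\F)$-conjugacy classes in $E(\F)^{cr}$ has a normal Sylow $p$-subgroup. Then every proper locality over $\F$ satisfies $(\dagger)$.
\end{Th}

\begin{Cor}\label{known}
The conclusions of Theorem~\ref{main} hold for every proper locality over $\F$, provided that for each component $\C$ of $\F$ one of the following holds:
\begin{itemize}
\item[(a)] $\Out(\C/Z(\C))$ has a normal Sylow $p$-subgroup;
\item[(b)] $\C/Z(\C)$ is the fusion system of a known finite simple group and, if $p=2$, is not the fusion system of a group $P\Omega_8^+(q)$.
\end{itemize}
\end{Cor}

The Benson--Solomon systems satisfy (a) by \cite{HL}. For products with $p$-subgroups, which are treated in \cite[Theorem~D]{CH} under sufficient conditions on $\Delta$, we obtain the exact condition. Taking $R=1$ below gives Theorem~\ref{main}(c) under a hypothesis implied by $(\dagger)$.

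\begin{Th}\label{exact}
For a proper locality $(\L,\Delta,S)$ over $\F$, the following are equivalent:
\begin{itemize}
\item[(i)] $\F_{(S\cap\N)R}(\N R)=\Psi(\N)R$ for all $\N\unlhd\L$ and $R\leq S$;
\item[(ii)] $\Delta$ contains every essential subgroup of $E(\F)S$.
\end{itemize}
\end{Th}

One would like to have Theorem~\ref{main} with no hypothesis at all. We can neither prove nor disprove this. For an arbitrary proper locality we obtain only an embedding of posets $\fS(\F)\to\fS(\L)$ (Proposition~\ref{embed}), and $(\dagger)$ itself can fail (Example~\ref{D4}). By Theorem~\ref{auto}, a counterexample would need a component whose automorphisms permute its classes of centric radical subgroups as a group with no normal Sylow $p$-subgroup.

Our proofs use the theorems of \cite{CH}, the theory of regular localities due to Chermak \cite{Ch3} and Henke \cite{HeR}, and Alperin's theorem for localities \cite{Mo,He21}. Results on known simple groups enter only in Corollary~\ref{known}(b) and in the examples. We follow the notation of \cite{AKO,CH} and write maps on the right.

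\section{A lemma on strongly closed subgroups}

The induction in the following proof is modelled on \cite[Lemma~2.36]{CH}.

\begin{lemma}\label{sc}
Let $\C$ be a quasisimple saturated fusion system over $T$. If $X$ and $Y$ are strongly closed and not contained in $Z(\C)$, then $[X,Y]\not\leq Z(\C)$. In particular, $X\cap Y\not\leq Z(\C)$ and $T'\not\leq Z(\C)$.
\end{lemma}

\begin{proof}
Passing to $\C/Z(\C)$, we may assume that $\C$ is simple with $O_p(\C)=1$. Suppose $[X,Y]=1$. Set $\mathcal D=O^p(C_\C(X))$, and let $\mathfrak X$ be the set of fully normalized $X_0\leq X$ with $C_X(X_0)\leq X_0$.

We show by downward induction that $O^p(C_\C(X_0))=\mathcal D$ for $X_0\in\mathfrak X$. Let $X_0<X$, $X_1=N_X(X_0)$ and $K=\Aut_T(X_0)$. The system $\mathcal G=N_\C^K(X_0)$ over $N_T(X_0)$ is saturated. Take an $N_T(X_0)$-chief series of $X_1$ through $X_0$. Its terms below $X_0$ are $K$-invariant, and its terms above $X_0$ are the preimages in $X_1$ of normal subgroups of $K$. So all terms are strongly closed in $\mathcal G$, and $X_1\unlhd\mathcal G$ by \cite[Proposition~I.4.6]{AKO}.

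A $p'$-automorphism of $X_1$ in $\mathcal G$ centralizes $X_0$, and so is trivial as $C_{X_1}(X_0)\leq X_0$. Hence $O^p(C_\C(X_0))\subseteq C_\C(X_1)$. Choose a morphism $\varphi$ on $N_T(X_1)$ with $X_1\varphi$ fully normalized. Since $X_0$ is fully centralized, $C_X(X_0\varphi)\leq X_0\varphi$, so $X_1\varphi\in\mathfrak X$. Thus $\varphi$ carries $O^p(C_\C(X_0))$ into $O^p(C_\C(X_1\varphi))=\mathcal D$. As $\mathcal D\subseteq O^p(C_\C(X_0))$, equality holds.

Each class in $\C^{cr}$ contains a fully normalized $U$ such that $X_0=U\cap X$ is fully normalized. The normalizer of $U$ in $C_X(X_0)$ centralizes $X_0$ and $U/X_0$, and so lies in $U$. Hence $X_0\in\mathfrak X$. By Alperin's theorem, $\C$ is therefore generated by the systems $N_\C(X_0)$ with $X_0\in\mathfrak X$. As $\mathcal D$ is invariant in each of them, it is weakly normal in $\C$ by \cite[Proposition~I.6.4]{AKO}.

By Craven's theorem \cite{Cr}, $O^{p'}(\mathcal D)\unlhd\C$, so $\mathcal D$ is a system over $1$ or over $T$. In the second case $X\leq Z(T)$ and so $X\unlhd\C$, which is false. Thus all automorphism groups in the systems $C_\C(X_0)$ are $p$-groups.

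For $U$ and $X_0$ as above, the normal closure of $\Aut_Y(U)$ in $\Aut_\C(U)$ centralizes $X_0$ and $U/(U\cap Y)$. It therefore induces a $p$-group on $U\cap Y$, and so is a $p$-group. Hence $Y\leq U$. As this holds for every class in $\C^{cr}$, we get $Y\unlhd\C$, a contradiction.
\end{proof}

\section{Localities and their layers}

\subsection{Background}

We use the following standard facts freely \cite[Lemmas~3.11, 3.21]{CH}. In a locality $(\L,\Delta,S)$, a word $w$ lies in the domain $\D$ if and only if $S_w\in\Delta$, and then $S_w\leq S_{\Pi(w)}$. If $P\in\Delta$ and $P\leq S_g$, then conjugation by $g$ is an isomorphism $N_\L(P)\to N_\L(P^g)$. For $s\in S$ we have $S_{gs}=S_g$ and $S_{g^s}=S_g^s$.

\begin{lemma}\label{bg1}
Let $(\L,\Delta,S)$ be a locality, $\N\unlhd\L$, $T_0=S\cap\N$ and $P\in\Delta$.
\begin{itemize}
\item[(a)] $T_0$ is strongly closed and is a maximal $p$-subgroup of $\N$. The triple $(\N S,\Delta,S)$ is a locality, $\N R\subn\N S$ for $R\leq S$, and $O^p(N_{\N S}(P))=O^p(N_\N(P))$.
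\item[(b)] Each $g\in\L$ is a product $xf$ with $x\in\N$, $f\in N_\L(T_0)$ and $S_g=S_{(x,f)}$. If $T_0\in\Delta$, then the quotient map $N_\L(T_0)\to N_\L(T_0)/N_\N(T_0)$ extends to a homomorphism on $\L$ with kernel $\N$.
\item[(c)] There is $x\in\N$ with $P\leq S_x$ and $N_S(P^x)\in\Syl_p(N_{\N S}(P^x))$.
\item[(d)] Each $x\in\N$ equals $\Pi(w)$ for a word $w=(t,y_1,\dots,y_r)$ with $S_w=S_x$, $t\in T_0$ and $y_k\in N_\N(P_k)$, where $P_k=S_{y_k}=O_p(N_{\N S}(P_k))$.
\end{itemize}
\end{lemma}

For (a)--(c) see \cite[2.9, 3.1, 3.11, 3.12, 3.16, 4.1, 4.5]{Ch1}, \cite[Lemma~3.22]{CH} and \cite[Lemma~6.1]{He21}. Part (d) is \cite[Lemma~6.2]{He21}.

\begin{lemma}\label{bg2}
Let $(\L,\Delta,S)$ be a proper locality over $\F$, $\N\unlhd\L$ and $R\leq S$.
\begin{itemize}
\item[(a)] An object $P$ lies in $\F^{cr}$ if and only if $P=O_p(N_\L(P))$. If so, then $P\cap\N\in\Psi(\N)^{cr}$.
\item[(b)] If a restriction $\L_0$ of $\L$ is a proper locality over $\F$, then intersection with $\L_0$ is an isomorphism between the posets of partial normal subgroups of $\L$ and of $\L_0$. It is compatible with $\Psi$.
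\item[(c)] If $\delta(\F)\subseteq\Delta$, then $\F_{(S\cap\N)R}(\N R)=\Psi(\N)R$ and $(\N S,\Delta,S)$ is proper. If $\L$ is regular, then $\N R$ is a regular locality.
\end{itemize}
\end{lemma}

For (a) see \cite[Lemma~6.2]{He19} and \cite[Lemma~1.20(d)]{AOV}. Part (b) is due to Chermak; see \cite[Theorem~C]{He21} and \cite[Theorem~5.14(c)]{CH}. Part (c) is \cite[Theorem~D]{CH}.

\subsection{Notation}

\textbf{From now on $(\L,\Delta,S)$ is a proper locality over $\F$.} By \cite[Theorem~3.28]{CH}, $\L$ is a restriction of a subcentric locality $\L^s$. We write $\D^s$ for the domain of $\L^s$, form all products in $\L^s$, and let $\L^\delta=\L^s|_{\delta(\F)}$. Set
\[\E=E(\F),\quad \Y=E(\L^s),\quad \K=E(\L^\delta)=\Y\cap\L^\delta,\quad T=S\cap\K,\quad G=N_{\L^s}(T).\]
Let $\K_1,\dots,\K_n$ be the components of $\L^\delta$, with $T_i=S\cap\K_i$, $\C_i=\F_{T_i}(\K_i)$ and $Z_i=Z(\K_i)=Z(\C_i)$. For $I\subseteq\{1,\dots,n\}$, write $I'$ for the complement, $\K_I=\prod_{i\in I}\K_i$ and $T_I=\prod_{i\in I}T_i$.

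We need the following facts from \cite[Theorems~3 and 4, Lemma~2.14]{HeR} and \cite[Lemmas~3.33, 4.1, 7.21, 7.22, Theorem~F]{CH}.
\begin{itemize}
\item Each $\H\subn\L^\delta$ is a regular locality, and centralizers of its partial normal subgroups are partial normal in $\H$.
\item $\K$ is the central product of the $\K_i$ and is centralized by $O_p(\F)$. The $\C_i$ are the components of $\F$. Proper partial normal subgroups of $\K_i$ lie in $Z_i$.
\item Each $\K_i$ is either contained in $\H\subn\L^\delta$ or centralizes $\H$.
\item $\E^s\subseteq\delta(\F)$, and $\E^{cr}$ consists of the products $U_1\cdots U_n$ with $U_i\in\C_i^{cr}$.
\item $G$ is a subgroup of $\L^\delta$ and acts on $\L^\delta$ by conjugation.
\end{itemize}
Thus $G$ permutes the indices $1,\dots,n$. Let $g\mapsto\overline g$ be the homomorphism $\L^s\to\overline G=G/(G\cap\Y)$ of Lemma~\ref{bg1}(b). Through it every element of $\L^s$ permutes the indices.

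For $U\in\E^{cr}$, the group $N_\Y(U)=N_\K(U)$ is the central product of the groups $N_{\K_i}(U)$, and $O_p(N_{\K_i}(U))=U\cap T_i$. Set
\[O_i(U)=O^p(N_{\K_i}(U)),\qquad \widehat U=O_p(N_{\Y S}(U)),\qquad \U=\{U\in\E^{cr}:\widehat U\leq S\}.\]

\begin{lemma}\label{hull}
Let $U\in\E^{cr}$.
\begin{itemize}
\item[(a)] $T\in\U$, and $U$ has a $\K$-conjugate in $\U$. If $U\in\U$, then $\widehat U\in(\E S)^{cr}$ and $\widehat U\cap T=U$.
\item[(b)] If $P\in(\E S)^{cr}$, then $P\cap T\in\U$ and $\widehat{P\cap T}\leq P$.
\item[(c)] If $O_i(U)\neq1$, then every $p$-subgroup of $N_{\L^s}(U)$ normalized by $N_\K(U)$ fixes $i$. If $O_i(U)=1$, then $T_i\leq U$.
\item[(d)] $G$ is a subgroup of $\L$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} The first sentence follows from Lemma~\ref{bg1}(c). If $U\in\U$, then $\widehat U\cap T=O_p(N_\K(U))=U$. So $N_{\Y S}(\widehat U)=N_{\Y S}(U)$, and Lemma~\ref{bg2}(a),(c) applies.

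\textbf{(b)} We have $V=P\cap T\in\E^{cr}$ and $N_{\Y S}(P)\leq N_{\Y S}(V)$. So $N_{\widehat V}(P)\leq O_p(N_{\Y S}(P))=P$, which gives $\widehat V\leq P$.

\textbf{(c)} If $Q$ is such a $p$-subgroup, then $O_i(U)$ is subnormal in $O_i(U)Q$ and so equals $O^p(O_i(U)Q)$. Hence $Q$ normalizes $O_i(U)$. It fixes $i$ because $\K_i\cap\K_j\subseteq T$ for $j\neq i$. If $O_i(U)=1$, then $N_{\K_i}(U)=U\cap T_i$, and so $U\cap T_i=T_i$.

\textbf{(d)} As $T\leq O_p(G)\leq S$, we have $G=N_{\L^s}(O_p(G))$. So $O_p(G)\in\F^{cr}\subseteq\Delta$.
\end{proof}

\subsection{Decomposing elements}

For $x\in\K$ choose $x(i)\in\K_i$ with $x=x(1)\cdots x(n)$, and put $x(I)=\prod_{i\in I}x(i)$. If $x\in\K_I$, we take $x(j)=1$ for $j\notin I$. For a word $w\in\W(\K)$, define $w(I)$ letter by letter.

\begin{lemma}\label{coord}
Let $x\in\K$ and $s\in S$.
\begin{itemize}
\item[(a)] The coset $[x]_i=x(i)T_i$ depends only on $x$. We have $s\in S_x$ if and only if $[x]_i^s=[x]_{is}$ for all $i$.
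\item[(b)] If $x\in\K_I$ and $s\in S_x$ stabilizes $I$, then $s^x\in sT_I$.
\item[(c)] Let $w\in\W(\K)$, and let $P\in\F^s$ with $P\leq S_w$ stabilize $I$. Then $v=w(I)\circ w(I')$ satisfies $P\leq S_v$ and $\Pi(v)=\Pi(w)$.
\item[(d)] If $f\in G$ and $y=x^{f^{-1}}$, then $fx=yf$ and $S_{(f,x)}\leq S_{(y,f)}$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a,b)} Let $x=ab=a_1b_1$ with $a,a_1\in\K_i$ and $b,b_1\in\K_{\{i\}'}$. By \cite[Theorem~1(d)]{HeR} applied in $\K$, both $S_{(a,b)}$ and $S_{(a_1,b_1)}$ contain $S_x\cap T$. So $a_1^{-1}a=b_1b^{-1}\in Z_i$, and $[x]_i$ is well-defined.

If $s\in S_x$, then $(x^{-1},s^{-1},x,s)\in\D^s$ has a product $t\in S\cap\Y=T$, so $x^s=xt$. Conversely, if $x^s=xt$ with $t\in T$, then $S_x^s=S_x$. The same word is then defined, and $s^x=st^{-1}\in S$. Now $x^s\in xT$ is the condition in (a), and in the situation of (b) we have $t\in T_I$.

\textbf{(c)} If $Q\leq S_x$ stabilizes $I$, then $Q\leq S_{x(I)}\cap S_{x(I')}$ by (a), and $Q^{x(I)}\leq QT_I\leq S_{x(I')}$ by (b). So $Q\leq S_{(x(I),x(I'))}$. The successive conjugates of $P$ lie in $PT$ and hence stabilize $I$. We may therefore split each letter of $w$, and then interchange adjacent letters from $\K_{I'}$ and $\K_I$.

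\textbf{(d)} For $Q=S_{(f,x)}$ we have $Q^{fx}\leq Q^fT\leq S_{f^{-1}}$. So $Q\leq S_{(f,x,f^{-1},f)}$.
\end{proof}

For $g\in\L^s$ set $\Omega(g)=\{i:T_i\not\leq S_g\}$. This set is $S_g$-invariant, and it is empty exactly when $g\in G$.

\begin{lemma}\label{std}
Let $g\in\L^s$ and $\Omega=\Omega(g)$. Then $g=\Pi(w\circ(f))$ and $S_g=S_{w\circ(f)}$, where $f\in G$ and each letter of $w$ lies in $N_{\K_\Omega}(U)$ for some $U\in\U$ containing $T_{\Omega'}$.
\end{lemma}

We call this a \emph{standard decomposition} of $g$.

\begin{proof}
By Lemmas~\ref{bg1}(b),(d) and \ref{hull}(b), $g=\Pi(v\circ(f_0))$ with $S_g=S_{v\circ(f_0)}$ and $f_0\in G$, where each letter of $v$ lies in $N_\K(U)$ for some $U\in\U$. Every $T_j$ is strongly closed in $\E$. So for $j\notin\Omega$, each letter normalizes $T_j$ and each of these groups $U$ contains $T_j$. Thus the letters of $v(\Omega')$ lie in $G$. Apply Lemma~\ref{coord}(c), and take $w=v(\Omega)$ and $f=\Pi(v(\Omega'))f_0$.
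\end{proof}

\begin{lemma}\label{word}
If $w\in\W(\K_I)\cap\D^s$ and $\Pi(w)\in G$, then $\Pi(w)\in\K_I$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the largest $S_w$-invariant subset of $I$. By Lemma~\ref{coord}(a), $y(i)\in T_i$ for each letter $y$ and each $i\in I\setminus\Omega$. By Lemma~\ref{coord}(c) we may therefore assume that $I=\Omega$.

Let $R$ be the stabilizer of $I$ in $S$. It contains $S_w$ and $TO_p(\F)$. Let $\L_R=\{g\in\Y R:S_g\cap R\in\F^s\}$, with the product restricted to the words $v$ with $S_v\cap R\in\F^s$. Since $T$ is a maximal $p$-subgroup of $\Y$, the group $R$ is a maximal $p$-subgroup of $\L_R$. So $\L_R$ is a locality whose objects are the members of $\F^s$ in $R$.

The normalizers of objects in $\L_R$ are subnormal in those in $\Y S$, and so have characteristic $p$. The restriction of $\L_R$ to its objects in $\delta(\F)$ is $\K R$. By Lemma~\ref{bg2}(c), both localities have fusion system $\E R$. Members of $(\E R)^{cr}$ contain members of $\E^{cr}\subseteq\delta(\F)$, so both localities are proper.

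As $\K_I\unlhd\K R$, Lemma~\ref{bg2}(b) gives $\N\unlhd\L_R$ with $\N\cap\K R=\K_I$. The word $w$ lies in the domain of $\L_R$, so $\Pi(w)\in\N\cap G\cap\Y\subseteq\K_I$.
\end{proof}

\section{Extending partial subnormal subgroups}

For $\H\subn\L^\delta$ set $H=\H\cap G$ and $I(\H)=\{i:T_i\leq H\}$, and similarly with other letters. As $T_i$ is non-abelian, $\H$ contains $\K_i$ for $i\in I(\H)$ and centralizes $\K_i$ otherwise. Define
\[\H^+=\{\Pi(w\circ(f)):w\in\W(\K_{I(\H)}),\ f\in H,\ w\circ(f)\in\D^s\}.\]

\begin{prop}\label{ext}
Let $\H,\M\subn\L^\delta$ and $I=I(\H)$.
\begin{itemize}
\item[(a)] If $g\in\H^+$, then $\Omega(g)\subseteq I$, and the letters of any standard decomposition of $g$ lie in $\H$.
\item[(b)] $\H^+$ is a partial subgroup of $\L^s$, and $\H^+\cap\L^\delta=\H$.
\item[(c)] Let $h\in\H^+$ and $(g^{-1},h,g)\in\D^s$. If $g\in N_G(H)$ or $g\in\K$, then $h^g\in\H^+$.
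\item[(d)] If $H\unlhd M$, then $\H^+\unlhd\M^+$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{(a)} Let $g=\Pi(w\circ(f))$ as in the definition. All letters centralize $T_{I'}$, so $\Omega(g)\subseteq I$. Let $g=\Pi(w_1\circ(f_1))$ be a standard decomposition. Since $S_{w\circ(f)}\leq S_g$, the word $(f_1^{-1})\circ w_1^{-1}\circ w\circ(f)$ lies in $\D^s$, and its product is $1$. Thus $\Pi(w_1^{-1}\circ w)=f_1f^{-1}\in G$. By Lemma~\ref{word} this element lies in $\K_I\cap G\leq H$, so $f_1\in H$.

\textbf{(b)} Given a word in $\W(\H^+)\cap\D^s$, replace each letter by a standard decomposition. Then move the letters from $H$ to the right by Lemma~\ref{coord}(d). This shows that $\H^+$ is closed under products, and inverses are treated in the same way.

A standard decomposition of an element of $\L^\delta$ lies in the domain of $\L^\delta$. So (a) gives $\H^+\cap\L^\delta\subseteq\H$. Conversely, if $g\in\H$ then $\Omega(g)\subseteq I$. The last letter of a standard decomposition of $g$ then lies in $\H\cap G$, so $g\in\H^+$.

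\textbf{(c)} Choose $P\in\F^s$ with $P\leq S_h\cap S_g$ and $P^h\leq S_g$. Take a standard decomposition $h=\Pi(y_1,\dots,y_r,f)$, and set $\Omega=\Omega(h)$. The conjugates $P^{y_1\cdots y_k}$ lie in $PT_\Omega$. If $g\in N_G(H)$, then $PT\leq S_g$ and $g$ stabilizes $I$, so $h^g=\Pi(y_1^g,\dots,y_r^g,f^g)\in\H^+$.

Now let $g\in\K$. Let $\Lambda$ be the union of the $P$-orbits meeting $I'$. It is disjoint from $\Omega$. The set $\Lambda f$ is $P^h$-invariant and contains $I'$, since $f$ centralizes $\K_{I'}$. Put $a=g(\Lambda)$ and $b=g(\Lambda f)$, so that $g=aa_1=bb_1$ with $a_1,b_1\in\K_I$. By Lemma~\ref{coord}(c),
\[h^g=\Pi(a_1^{-1},a^{-1},h,b,b_1).\]
Let $j\in I'$ and $s\in P$. Then $s^h=(st)^f$ for some $t\in T_\Omega$, and $t$ centralizes $\K_{js}$. As $s$ and $s^h$ lie in $S_g$, Lemma~\ref{coord}(a) gives
\[[g]_{jsf}=[g]_j^{s^h}=[g]_j^{f^{-1}stf}=[g]_{js}^{\,f}.\]
Also $g(j)^f=g(j)$. Hence $b=a^ft_1$ with $t_1\in T_I$.

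Since $PT_\Omega\leq S_a$, we may insert $(a,a^{-1})$ after each $y_k$ in the word $(a^{-1},y_1,\dots,y_r,f,a^f)$. As $a$ centralizes the $y_k$, this gives $\Pi(a^{-1},h,a^f)=h$. So $h^g=\Pi(a_1^{-1},h,t_1,b_1)\in\H^+$.

\textbf{(d)} We have $I\subseteq I(\M)$, so $\H^+\subseteq\M^+$. To conjugate by an element of $\M^+$, apply (c) to the successive letters of a standard decomposition.
\end{proof}

Set $\H^*=\H^+\cap\L$. By Lemma~\ref{hull}(d), $\H^*\cap G=H$.

\begin{prop}\label{embed}
The map $\H\mapsto\H^*$ is an embedding of posets $\fS(\L^\delta)\to\fS(\L)$. Moreover, the conditions $\H\unlhd\M$, $H\unlhd M$ and $\H^*\unlhd\M^*$ are equivalent.
\end{prop}

\begin{proof}
By definition, $H\leq M$ implies $\H^+\subseteq\M^+$. So $\H\subseteq\M$, $H\leq M$ and $\H^*\subseteq\M^*$ are equivalent. The statement on normality follows in the same way from Proposition~\ref{ext}(b),(d). Finally $(\L^\delta)^*=\L$ by Lemma~\ref{std}, so each $\H^*$ is subnormal in $\L$.
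\end{proof}

\section{The correspondence}

\textbf{Throughout this section assume $(\dagger)$.} By Lemma~\ref{hull}(a), $\widehat U\in\Delta$ for all $U\in\U$. So $N_{\Y S}(U)$ is a subgroup of $\L$.

\begin{property}\label{fus}
For $\H\subn\L^\delta$, the fusion systems of $\H$, $\H^+$ and $\H^*$ over $S\cap\H$ coincide. Each is generated by the conjugation maps given by $\H\cap\L$.
\end{property}

\begin{proof}
The letters of a standard decomposition of $g\in\H^+$ lie in $\H\cap\L$.
\end{proof}

It remains to show that $\H\mapsto\H^*$ is surjective. We use induction on the length of a subnormal series. So \textbf{let $\M\subn\L^\delta$ and $\X\unlhd\M^*$}, and set $X=\X\cap G\unlhd M$.

\begin{property}\label{step1}
If $i\in I(\M)$ and $X\cap T_i\not\leq Z_i$, then $\K_i\cap\L\subseteq\X$.
\end{property}

\begin{proof}
Let $R$ be the stabilizer of $i$ in $S$. By Lemma~\ref{bg2}(c), applied twice, $\K R$ and $\K_iR$ are regular localities. Let $\Gamma$ be the set of overgroups in $R$ of the centric radical subgroups of $\F_R(\K_iR)$. We show first that $\Gamma\subseteq\Delta$.

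Let $P$ be such a centric radical subgroup. It contains the normal subgroup $T_{\{i\}'}$ of $\K_iR$, so $U=P\cap T\in\E^{cr}$. As in Lemma~\ref{hull}(b), $O_p(N_{\K_iR}(U))\leq P$.

Suppose $O_i(U)\neq1$. Choose $x\in\K$ with $V=U^x\in\U$. As $T_{\{i\}'}\leq U$, we may replace $x$ by $x(i)$. By Lemma~\ref{hull}(c), $\widehat V\leq R$, and so $\widehat V\leq O_p(N_{\K_iR}(V))$. Conjugating by $x^{-1}$ gives $\widehat U\leq P$. Hence $U\in\U$ and $P\in\Delta$.

If $O_i(U)=1$, then $N_{\K_iR}(P)$ is a $p$-group, and so $P=R$. This cannot hold for every $P$, by Alperin's theorem and since $\C_i=O^p(\C_i)$. So $R\in\Delta$ as well, and $\Gamma\subseteq\Delta$.

Thus $\L_0=(\K_iR)|_\Gamma$ is a proper locality whose products are all defined in $\L$. The set
\[\X_0=\L_0\cap\K_i\cap\bigcap_{r\in R}\X^r\]
is a partial normal subgroup of $\L_0$. By \ref{fus}, $X\cap T_i$ is strongly closed in $\C_i$, and so are its $R$-conjugates. By Lemma~\ref{sc}, their intersection $\X_0\cap S$ is not contained in $Z_i$. Under Lemma~\ref{bg2}(b), $\X_0$ therefore corresponds to a non-central partial normal subgroup of $\K_i$, which must be $\K_i$. So $\K_i\cap\L_0\subseteq\X$.

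Let $y\in\K_i\cap\L$. If $S_y\not\leq R$, then $y\in T_i\subseteq\X$ by Lemma~\ref{coord}(a). Otherwise Lemma~\ref{bg1}(d), applied in $\K_iR$, writes $y=\Pi(w)$ with $w\in\W(\K_i\cap\L_0)$ and $S_w=S_y\in\Delta$. Again $y\in\X$.
\end{proof}

\begin{property}\label{step2}
If $X\cap T_j\leq Z_j$, then $X$ centralizes $\K_j$.
\end{property}

\begin{proof}
We may assume $j\in I(\M)$. Then $T_j\leq M$, so $[T_j,X]\leq X$. If $f\in X$ moves $j$, then $[t^{-1},u]=[[t,f],u]\in X\cap T_j$ for all $t,u\in T_j$. This contradicts Lemma~\ref{sc}. So $X$ fixes $j$ and $[T_j,X]\leq Z_j$.

As $X\subn G$, it is generated by $X\cap S$ and its $p'$-elements. Let $f$ be one of these generators. Let $U\in\U$ contain $T_{\{j\}'}$, and set $U_j=U\cap T_j$ and $N=N_{\K_j}(U)$. Then $f$ normalizes $U$ and centralizes $U_j/Z_j$. Since $N$ has characteristic $p$ and $Z_j\leq Z(N)$, we get
\[[N,f]\leq C_N(U_j/Z_j)\leq O_p(N)=U_j.\]
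If $f$ is a $p'$-element, it follows that $f$ centralizes $N/Z_j$. If $f\in S$, then $N\langle f\rangle\leq N_{\Y S}(U)$ is a subgroup of $\L$, and so $[N,f]\leq\X\cap U_j\leq Z_j$. In both cases $[N,f]\leq Z_j$.

Every letter in a standard decomposition of an element of $\K_j$ lies in such a group $N$, where $U=T$ for the last letter. So $y\mapsto y^{-1}y^f$ is a homomorphism $\K_j\to Z_j$. Its kernel contains $T_j'\not\leq Z_j$, and hence equals $\K_j$.
\end{proof}

\begin{property}\label{step3}
There is $\H\subn\L^\delta$ with $H=X$ and $\H^*\subseteq\X$.
\end{property}

\begin{proof}
Let $I=\{i:T_i\leq X\}$ and $J=I(\M)\setminus I$. By \ref{step1} and \ref{step2}, $\K_i\cap\L\subseteq\X$ for $i\in I$, and $X$ centralizes $\K_J$. Since $J$ is $M$-invariant, $\K_J\unlhd\M$ by Proposition~\ref{embed}. So $\Z=C_\M(\K_J)\unlhd\M$ is a regular locality with layer $\K_I$. We have $N_\Z(T_I)=\Z\cap G$ and $\K_I\cap G\leq X\unlhd\Z\cap G$.

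Let $\H\unlhd\Z$ be the preimage of $X/(\K_I\cap G)$ under the homomorphism of Lemma~\ref{bg1}(b). Then $H=X$. If $g\in\H^*$, a standard decomposition of $g$ lies in $\D$. Its last letter lies in $X$. Each other letter $y$ is the product of the elements $y(i)\in\K_i\cap\L$, $i\in I$, in a subgroup $N_\K(U)$ of $\L$. So $g\in\X$.
\end{proof}

\begin{property}\label{step4}
For $\H$ as in \ref{step3}, we have $\X=\H^*$.
\end{property}

\begin{proof}
Suppose not, and set $I=I(\H)$. Call $g\in\X\setminus\H^+$ \emph{extremal} if $|S_g|$ is as large as possible. The inverse of an extremal element is extremal. For extremal $g$ write $P=S_g$ and $\Lambda=\Omega(g)$. Then $\Lambda\subseteq I(\M)$, and $\Lambda\neq\emptyset$ because $X=H$. So $N_{T_\Lambda}(P)\not\leq P$.

\smallskip
\emph{Step 1: No $P$-orbit on $\Lambda$ is contained in $I$.}
Let $\Omega$ be such an orbit, and let $g=\Pi(w\circ(f))$ be a standard decomposition. By Lemma~\ref{coord}(c), $g=hg_1$ with $h=\Pi(w(\Omega))\in\H^*\subseteq\X$ and $g_1=\Pi(w(\Omega')\circ(f))$. Then $g_1\in\X\setminus\H^+$ and $S_{g_1}\geq P^hT_\Omega=PT_\Omega>P$, a contradiction.

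\smallskip
\emph{Step 2: If $t\in N_{T_\Lambda}(P)\setminus P$, then $c=t^gt^{-1}$ is extremal, $c\in\Y$ and $S_c=P^g$.}
The word $(g^{-1},t,g,t^{-1})$ lies in $\D$ via $P^g$. Since $t\in\M^*$, we get $c\in\X\cap\Y$ and $P^g\leq S_c$. So it suffices to show that $c\notin\H^+$.

Assume $c\in\H^+$. Then $\Omega(c)$ is a $P^g$-invariant subset of $I\cap\Omega(g^{-1})$, and so it is empty by Step~1 applied to $g^{-1}$. Thus $t^g=ct$ is a $p$-element of $G\cap\Y$, which has the normal Sylow $p$-subgroup $T$. Hence $t\in S_g=P$, a contradiction.

\smallskip
\emph{Step 3: Some extremal $g$ lies in $N_\Y(P)$.}
By Step~2 we may take $g\in\Y$. Then $P^gT=PT$ and $\Omega(g^{-1})=\Lambda$. Let $W\leq T_\Lambda$ be normal in $PT$ and minimal subject to $W\not\leq P\cap P^g$. Then $[W,PT]\leq P\cap P^g$, so $W$ normalizes $P$ and $P^g$. Replacing $g$ by $g^{-1}$ if necessary, choose $t\in W\setminus P$. The element $c$ of Step~2 normalizes $P^g=S_c$.

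\smallskip
\emph{Step 4: The final contradiction.}
Let $g$ be as in Step~3. By Lemma~\ref{bg1}(c) there is $x\in\Y$ with $P\leq S_x$ and $N_T(P^x)\in\Syl_p(N_\Y(P^x))$. Take a standard decomposition $x=\Pi(w\circ(f))$. As $f$ normalizes $T$, the group $P^{\Pi(w)}$ has the same Sylow property. The letters of $w$ lie in $\K_\Lambda\cap\L\subseteq\M^*$. Conjugation by them and by their inverses preserves $\X$, and it preserves $\H^+$ by Proposition~\ref{ext}(c). So we may assume that $N_T(P)\in\Syl_p(N_\Y(P))$.

Set $A=\X\cap N_\Y(P)$ and $O=O^p(A)$. Then $A\subn N_\L(P)$ and $A\cap T\in\Syl_p(A)$. As $A=O(A\cap T)$ and $A\cap T\leq H$, we may assume $g\in O$.

Since $O$ is subnormal in $OP$, we have $O=O^p(OP)$. So $P$ normalizes $O_p(O)$. Now $O_p(O)\leq A\cap T\leq H$ centralizes $T_j$ for all $j\notin I$, and hence it centralizes all $P$-conjugates of these groups. By Step~1 it centralizes $T_\Lambda$.

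The group $W=N_{T_\Lambda}(P)\subseteq\M^*$ normalizes $A$ and $O$. As $O$ has characteristic $p$,
\[[W,O]\leq C_O(O_p(O))\leq O_p(O)\leq T.\]
Therefore $W\leq S_g=P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{embed} and \ref{step4}, $\H\mapsto\H^*$ is an isomorphism of posets $\fS(\L^\delta)\to\fS(\L)$ which preserves and reflects normality. By \ref{fus} it preserves fusion systems. So it suffices to know (a) and (b) for $\L^\delta$. There (a) is \cite[Theorem~F]{CH}, and (b) follows from (a) and from \cite[Theorem~A]{CH} applied to the regular locality $\X_2$. By (b), $\F_{S\cap\N}(\N)\unlhd\F$ for $\N\unlhd\L$, and this gives (c).
\end{proof}

\section{When the hypothesis is automatic}

\begin{proof}[Proof of Theorem~\ref{auto}]
Let $U\in\U$. By Lemma~\ref{hull}(b) it suffices to find a member of $\F^{cr}$ in $\widehat U$.

Let $J=\{j:O_j(U)=1\}$, so that $T_J\leq U$. By Alperin's theorem, each $\C_j$ has a centric radical subgroup whose automorphism group is not a $p$-group. So there is $V_0\in\E^{cr}$ with $V_0\cap T_i=U\cap T_i$ for $i\notin J$, and with $O_i(V_0)\neq1$ for all $i$. Choose $x\in\K$ with $V=V_0^x\in\U$, and set $Q=O_p(N_{\L^s}(V))$.

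Let $G_1$ be the kernel of the action of $G$ on the indices. Let $G_0$ be the kernel of the action of $G_1$ on the $\E$-classes in $\E^{cr}$. Both are normal in $G$ and contain $G\cap\Y$. By hypothesis, $G_1/G_0$ has a normal Sylow $p$-subgroup. By Lemma~\ref{hull}(c), $\overline Q\leq\overline{G_1}$.

If $f\in G_0$, then $V^f=V^z$ for some $z\in\K$, and $fz^{-1}\in N_{\L^s}(V)$ has image $\overline f$. So $\overline{G_0}$ normalizes $\overline Q$, and
\[\overline Q\unlhd\overline Q\,\overline{G_0}\subn\overline G.\]
Hence $\overline Q\leq O_p(\overline G)\leq\overline S$. This means that $Q\subseteq\Y S$, so $Q\leq\widehat V\leq S$. Thus $Q\cap T=V$ and $N_{\L^s}(Q)=N_{\L^s}(V)$. Therefore $Q\in\F^{cr}$.

Put $y=x(J')$. Then $U^y=VT_J$, and $Q$ normalizes this group. Moreover $O^p(N_{\Y S}(U^y))=\prod_{i\notin J}O_i(V)$ normalizes $Q$. So $Q$ is subnormal in $N_{\Y S}(U^y)$, and $Q\leq\widehat U^{\,y}$. Hence $\widehat U$ contains the $\F$-conjugate $Q^{y^{-1}}$ of $Q$.
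\end{proof}

\begin{proof}[Proof of Corollary~\ref{known}]
The $\E$-classes in $\E^{cr}$ correspond to tuples of classes of centric radical subgroups of the systems $\C_i/Z_i$. By Theorem~\ref{auto}, it suffices to show for each $\C=\C_i/Z_i$ that the group induced by $\Out(\C)$ on these classes has a normal Sylow $p$-subgroup. This is clear in case (a).

In case (b), $\C$ is tamely realized by some known simple group $L$ \cite[Section~5]{BMOR}. In particular $\C=\F_{T_0}(L)$ with $T_0\in\Syl_p(L)$, and $\Out(L)$ maps onto $\Out(\C)$. We may assume that $L$ is of Lie type, since otherwise $\Out(L)$ is abelian.

The group $D$ of outer diagonal automorphisms is abelian. The quotient $\Out(L)/D$ is abelian, except that it has a direct factor $\Sigma_3$ with cyclic complement if $L=P\Omega_8^+(q)$ \cite[Theorem~2.5.12]{GLS}. So $\Out(L)/O_{p'}(D)$ has a normal Sylow $p$-subgroup, and it remains to see that $O_{p'}(D)$ fixes each class.

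In characteristic $p$, this holds because centric radical subgroups are unipotent radicals of parabolic subgroups, by the Borel--Tits theorem. In other characteristics, $T_0$ normalizes a maximal torus of the adjoint algebraic group which is stable under the Frobenius map \cite[II.5.16]{SS}. The group $B$ of rational points of this torus maps onto $D$. By coprime action, $O_{p'}(B)=[O_{p'}(B),T_0]\,C_{O_{p'}(B)}(T_0)$, and the first factor lies in $L$. So $O_{p'}(D)$ is represented by automorphisms centralizing $T_0$.
\end{proof}

\begin{example}\label{D4}
Let $p=2$ and $L=P\Omega_8^+(3)$, so that $\Out(L)\cong\Sigma_4$. Let $U\cong C_2^6$ be the image of the diagonal subgroup with respect to an orthonormal basis. Then $C_L(U)=U$ and $N_L(U)/U\cong A_8$. A coordinate reflection induces an automorphism $r$ which centralizes $U$ and whose image lies outside $O_2(\Out(L))$.

The preimage of $U$ in the spin group has a commutator subgroup of order $2$, while triality permutes the three central involutions. So $N_{\Aut(L)}(U)/N_L(U)$ is a $2$-group, and $r\in O_2(N_{\Aut(L)}(U))$.

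Choose $S\in\Syl_2(\Aut(L))$ with $r\notin LS$, and let $\F=\F_S(\Aut(L))$. Then $\E=\F_T(L)$, as this system is simple \cite{OR}. After conjugating in $L$ we have $U\in\U$. A member of $\F^{cr}$ contained in $\widehat U$ would meet $T$ in $U$, and so would contain $O_2(N_{\Aut(L)}(U))$. This is impossible since $r\notin S$. Thus the smallest proper locality over $\F$ does not satisfy $(\dagger)$.
\end{example}

\section{Products with $p$-subgroups}

\begin{proof}[Proof of Theorem~\ref{exact}]
Assume (i), and take $\N=E(\L)$ and $R=S$. Then $\Psi(\N)=\E$ by \cite[Theorem~E(d)]{CH}, so $\E S$ is generated by morphisms between members of $\Delta$. If $P\notin\Delta$, then every automorphism of $P$ in $\E S$ is a composite of restrictions of morphisms between subgroups of larger order. So $P$ is not essential \cite[Proposition~I.3.3]{AKO}.

Assume (ii). Let $\N^s\unlhd\L^s$ with $\N^s\cap\L=\N$, and let $\H=\N^s\cap\L^\delta$. By Proposition~\ref{ext} and Lemma~\ref{bg2}(b), $\N^s=\H^+$. The set $I=I(\H)$ is $S$-invariant.

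Let $g\in\N^s$, and write $g=xf$ as in Lemma~\ref{bg1}(b) with $x\in\Y$. Molinier's theorem \cite{Mo}, applied in the proper locality $\Y S$, gives $x=\Pi(v)$ with $S_v=S_x$, where for each letter $z$ the group $S_z$ is $S$ or is essential in $\E S$. So each letter has the form $ys$ with $y\in\K\cap\L$ and $s\in S$. Moving the elements $s$ to the right gives
\[g=\Pi(w\circ(f_1)),\qquad S_g=S_{w\circ(f_1)},\qquad w\in\W(\K\cap\L),\qquad f_1\in G.\]
By Lemma~\ref{coord}(a), the letters of $w(I)$ lie in $\L$. Since $T_{I'}\leq S_g$, the letters of $w(I')$ lie in $G$. By Lemma~\ref{coord}(c), $g=\Pi(u)$ and $S_g=S_u$ for a word $u=w(I)\circ(f_2)$ with $f_2\in G$.

All letters of $u$ lie in $\N^s\cap\L=\N$. Hence $\N R$ and $\N^sR$ generate the same fusion system over $(S\cap\N)R$. By Lemma~\ref{bg2}(b),(c), this system is $\Psi(\N)R$.
\end{proof}

\begin{thebibliography}{BMOR}
\bibitem[AKO]{AKO} M.~Aschbacher, R.~Kessar and B.~Oliver, \emph{Fusion systems in algebra and topology}, Cambridge Univ. Press, 2011.
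\bibitem[AOV]{AOV} K.~Andersen, B.~Oliver and J.~Ventura, \emph{Reduced, tame and exotic fusion systems}, Proc. Lond. Math. Soc. 105 (2012).
\bibitem[BMOR]{BMOR} C.~Broto, J.~M{\o}ller, B.~Oliver and A.~Ruiz, \emph{Realizability and tameness of fusion systems}, Proc. Lond. Math. Soc. 127 (2023).
\bibitem[Ch1]{Ch1} A.~Chermak, \emph{Finite localities I}, arXiv:1505.07786 (numbered as cited in \cite{CH}).
\bibitem[Ch3]{Ch3} A.~Chermak, \emph{Finite localities III}, arXiv:1610.06161.
\bibitem[CH]{CH} A.~Chermak and E.~Henke, \emph{Fusion systems and localities -- a dictionary}, Adv. Math. 410 (2022); arXiv:1706.05343.
\bibitem[Cr]{Cr} D.~Craven, \emph{Normal subsystems of fusion systems}, J. Lond. Math. Soc. 84 (2011).
\bibitem[GLS]{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem[He19]{He19} E.~Henke, \emph{Subcentric linking systems}, Trans. Amer. Math. Soc. 371 (2019).
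\bibitem[He21]{He21} E.~Henke, \emph{Extensions of homomorphisms between localities}, Forum Math. Sigma 9 (2021).
\bibitem[HeR]{HeR} E.~Henke, \emph{Commuting partial normal subgroups and regular localities}, arXiv:2103.00955.
\bibitem[HL]{HL} E.~Henke and J.~Lynd, \emph{Extensions of the Benson--Solomon fusion systems}, in: Geometric and topological aspects of the representation theory of finite groups, Springer, 2018.
\bibitem[Mo]{Mo} R.~Molinier, \emph{Alperin's fusion theorem for localities}, arXiv:1603.02599.
\bibitem[OR]{OR} B.~Oliver and A.~Ruiz, \emph{Simplicity of fusion systems of finite simple groups}, Trans. Amer. Math. Soc. 374 (2021).
\bibitem[SS]{SS} T.~Springer and R.~Steinberg, \emph{Conjugacy classes}, in: Lecture Notes in Math. 131, Springer, 1970.
\end{thebibliography}

\end{document}
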